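# Tight and smoothed bounds for randomly weighted Voronoi diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiplicatively weighted Voronoi diagram of $n$ points in the plane can have quadratic complexity. For arbitrary sites and randomly assigned weights, its expected complexity was known to lie between $\Omega(n)$ and $O(n\log^2 n)$. We show that the correct bound is $\Theta(n\log n)$, and we construct the diagram in optimal expected time $O(n\log n)$. In every even dimension $d$ the correct bound is $\Theta(n^{d/2}\log n)$.

We also give a smoothed analysis, in which an adversary chooses both the sites and the weights, and the weights are then perturbed independently. Under a lower-tail condition on the noise, the expected complexity is linear in every fixed dimension. In the plane, any noise of bounded density gives $O(n\log n)$.

## 1. Introduction

Let $P\subset\mathbb R^d$ be a set of $n$ sites with weights $w_p>0$. Put $f_p(x)=w_p|x-p|$, and let $N(x)$ be the set of sites minimizing $f_p(x)$. The *faces* of the multiplicative Voronoi diagram are the connected components of the sets $\{x:N(x)=T\}$ for $T\subseteq P$. Its *complexity* is the number of faces. Throughout, $d$ is fixed, and implied constants depend only on $d$.

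In the *permutation model*, the sites and a list of $n$ weights are arbitrary, and the weights are assigned by a uniformly random permutation. Upper bounds in this model also hold for i.i.d. weights, by conditioning on the multiset of weights.

### Previous results

- The worst-case complexity in the plane is $\Theta(n^2)$ (Aurenhammer and Edelsbrunner [3]).
- Har-Peled and Raichel [7], building on [1], proved an expected bound of $O(n\log^2 n)$ in the planar permutation model. They gave an algorithm with expected time $O(n\log^3 n)$; see also [8]. They proved an $\Omega(n\log n)$ lower bound for an auxiliary overlay, but not for the diagram.
- Their method uses the overlay bounds of Kaplan, Ramos and Sharir [9]. In higher dimensions the same approach leads to bounds of the form $n^{\lceil d/2\rceil}\operatorname{polylog} n$; see [11], which treats a related diagram.
- Fan and Raichel [5] proved linear bounds in two planar cases. In the first, the weights are drawn uniformly from a set of constant size. In the second, the sites are uniform in a square and the diagram is clipped to that square.

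To our knowledge, no superlinear lower bound was known in the plane, so all the logarithms might have been artifacts of the analysis. We also know of no bound for randomly perturbed adversarial weights, although the fragility of the quadratic examples under perturbation was a stated motivation of [7].

### New results

We make the usual nondegeneracy assumption, specified in Section 2.

**Theorem 1.** The largest expected complexity of $n$ sites in $\mathbb R^d$ in the permutation model is
$$\Theta(n^{d/2}\log n)\ \text{ for even } d,\qquad \Theta(n^{(d+1)/2})\ \text{ for odd } d.$$
In particular it is $\Theta(n\log n)$ in the plane. For even $d$, the lower bound is attained with i.i.d. weights uniform on $[1,1+\eta]$, for any $\eta>0$ that is sufficiently small in terms of $n$.

The odd case follows from classical results. For even $d$, both bounds are new. A linear bound fails even when the distribution may not depend on $n$.

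**Corollary 2.** For every function $\omega(n)\to\infty$ there is a single probability density on $[1,2]$ with the following property. For infinitely many $n$, some $n$ sites in the plane, with i.i.d. weights from this density, have expected complexity at least $n\ln n/\omega(n)$.

**Theorem 3.** In the planar permutation model with generic input (Section 3), the diagram can be constructed on a real RAM in expected time $O(n\log n)$. This is optimal by Theorem 1.

In the next two theorems the sites are arbitrary, and *each site has its own weight distribution*.

**Theorem 4.** Let $0<\delta\le1$. Suppose the weights are independent, have densities, and satisfy
$$\Pr[w_q\le e^{-\delta}a]\ \ge\ \tfrac12\Pr[w_q\le a]\qquad\text{for all } q\in P,\ a>0. \tag{1}$$
Then the expected complexity in $\mathbb R^d$ is $O(n/\delta^{d-1})$.

Condition (1) holds with $\delta=\ln2$ for every nonincreasing density on $(0,\infty)$. Examples are uniform weights on $(0,b_q]$ and exponential weights with arbitrary means.

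It also holds with $\delta=\sigma\ln 2$ when $w_q=b_qe^{\sigma\xi_q}$, where the $b_q>0$ are arbitrary, $0<\sigma\le1$, and the $\xi_q$ are standard Laplace or logistic. Thus any fixed amount of such noise makes every diagram linear in expectation. By comparison, even the unweighted diagram can have complexity $\Theta(n^{\lceil d/2\rceil})$.

**Theorem 5.** Suppose $d=2$ and the variables $\ln w_q$ are independent with densities bounded by $\phi$. Then the expected complexity is $O(n+\phi\, n\log n)$.

## 2. Preliminaries

A diagram is *nondegenerate* if, whenever $N(x)=\{p_0,\dots,p_k\}$ with $k\ge1$, the gradients at $x$ of the $k$ functions $f_{p_i}-f_{p_0}$ are linearly independent. In particular $|N(x)|\le d+1$.

In the permutation model we assume this for every assignment. For independent weights with densities it holds almost surely, by Sard's theorem applied to the maps $x\mapsto(\ln|x-p_i|-\ln|x-p_0|)_{i=1}^k$.

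Let $\Sigma=\{N(x):x\in\mathbb R^d\}$. In a nondegenerate diagram, every member of $\Sigma$ survives a sufficiently small perturbation of the sites and weights, by the implicit function theorem.

**Lemma 6.** The complexity of a nondegenerate diagram lies between $|\Sigma|$ and $2^{d+2}|\Sigma|$.

*Proof.* The lower bound is clear. For $T\in\Sigma$, let $E_T$ be the set where the functions $f_p$, $p\in T$, agree. It is an intersection of spheres and hyperplanes, hence a sphere (possibly one or two points) or a flat. For a generic point $o$, the function $|x-o|$ has at most two local minima on each $E_T$.

Near a point $x$ with $N(x)=T$, the differences $f_{p_i}-f_{p_0}$ can be completed to a coordinate system. In these coordinates, the set where $N=T'$ is a convex cone for each nonempty $T'\subseteq T$, and its closure locally contains $E_T$. Hence $x$ lies in the closure of fewer than $2^{d+1}$ faces, and each of these closures contains a neighborhood of $x$ in $E_T$.

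Charge each face to a point $x$ of its closure nearest to $o$. This point is a local minimum on $E_{N(x)}$. So at most $2|\Sigma|$ points are charged, each fewer than $2^{d+1}$ times. ∎

It therefore suffices to estimate $\mathbb E|\Sigma|$.

## 3. The upper bound in Theorem 1

We combine the classical lifting [2, 3] with the idea, from [7], of viewing the order of the weights as a random insertion order. Unlike [7], we count faces of the lifted polytope directly and use no overlay.

Assume $n\ge d+2$. Put
$$y_p=(p,|p|^2)\in\mathbb R^{d+1},\qquad a_p=w_p^{-2},$$
and define vectors $v_p=(y_p,a_p,1)$ and $v_\infty=(0,-1,0)$ in $\mathbb R^{d+3}$.

Call the input *generic* if it is nondegenerate, the weights are distinct, and any $d+3$ of these vectors are linearly independent under every assignment. A small perturbation of the sites and of the list of weights makes the input generic. It loses no member of $\Sigma$ under any of the $n!$ assignments. So we may assume genericity.

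The vectors generate a pointed cone, whose cross-section is a simplicial $(d+2)$-polytope $Q$. A supporting functional of the cone is a pair $(A,\beta)$, where $A$ is an affine function on $\mathbb R^{d+1}$, $\beta\ge0$, and
$$A(y_p)\ge\beta a_p\qquad\text{for all }p\in P. \tag{2}$$
The vertices of the corresponding face are the sites attaining equality, together with $\infty$ if $\beta=0$.

Every member of $\Sigma$ is $N(x)$ for some $x\notin P$. Put $t=\min_p f_p(x)^2$. The expression $|x-p|^2/t$ is affine in $y_p$. It satisfies (2) with $\beta=1$, with equality exactly on $N(x)$. Thus **every member of $\Sigma$ is a face of $Q$**.

For odd $d$, the upper bound theorem gives $|\Sigma|=O(n^{(d+1)/2})$. Equal weights attain this order [10]. The even case follows from the next lemma.

**Lemma 7.** If $d=2m$, the expected number of faces of $Q$ in the permutation model is $O(n^m\log n)$.

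*Proof.* It suffices to count faces with $m+1$ vertices, by Seidel's argument [13], which we recall. Orient the edges of the simple dual polytope by a generic linear function. Of the $2m+2$ edges at a vertex, some $m+1$ all go up or all go down. The vertex is then the bottom or top of the $(m+1)$-dimensional face they span. Such faces are dual to faces of $Q$ with $m+1$ vertices. So $Q$ has at most twice as many facets as faces with $m+1$ vertices, and each facet has $O(1)$ faces.

At most $n^m$ faces with $m+1$ vertices contain $\infty$. To count the others, list the sites as $p_1,\dots,p_n$ by increasing weight. This is a uniformly random order, and $a_{p_1}>\dots>a_{p_n}$.

Fix ranks $j<i_1<\dots<i_m$ and let $T=\{p_j,p_{i_1},\dots,p_{i_m}\}$. If $T$ is a face, then (2) with $\beta=1$ gives an affine $A$ such that
$$A(y_p)\le a_{p_j}\quad(p\in T),\qquad A(y_{p_l})>a_{p_j}\quad(l<j).$$
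So, among the points $y_p$, a hyperplane strictly separates $T$ from the rest of $R=\{p_1,\dots,p_{j-1}\}\cup T$.

By the $k$-set bound of Clarkson and Shor [4], a set of $s$ points in general position in $\mathbb R^{2m+1}$ has $O(s^m)$ separable subsets of size $m+1$. Conditioned on the set $R$, the set $T$ is a uniformly random $(m+1)$-subset of $R$. Therefore
$$\Pr[T\text{ is a face}]\le\frac{O((j+m)^m)}{\binom{j+m}{m+1}}=O(1/j).$$
For each $j$ there are at most $n^m$ choices of the other ranks. Summing over $j$ proves the lemma. ∎

## 4. The lower bound

We first describe the idea in the plane. A tiny cluster of sites produces about $\ln n$ nested circular edges. The other sites confine the cluster's territory to a convex polygon. We choose the polygon so that linearly many of its sides cross all the circles.

Let $d=2m$ and $k=\lfloor n/(m+1)\rfloor\ge3$. Every site has weight $1+\eta U$, where the variables $U$ are independent and uniform on $[0,1]$. We fix everything else and then let $\eta\to0$.

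### The cluster

Put
$$\gamma=k^{-3},\qquad b_j=(4/\gamma)^j,\qquad t_j=\gamma/(2b_j)\qquad(1\le j\le k).$$
The cluster consists of the sites $s_j=-\eta b_je_1$, with variables $U_j$. Let $\tau(x)=x_1/|x|^2$ and $L_j(t)=U_j+b_jt$. For $x\ne0$,
$$f_{s_j}(x)=|x|\bigl(1+\eta L_j(\tau(x))+O(\eta^2)\bigr)\qquad(\eta\to0). \tag{3}$$

Let $\mathcal G$ be the event that $U_1,\dots,U_k$ differ pairwise by at least $\gamma$ and no three lines $L_j$ are concurrent. It fails with probability at most $2\gamma\binom k2\le1/k$.

Call $j$ a *record* if $U_j<U_i$ for all $i<j$. The number $R$ of records has mean $H_k=\sum_{j\le k}1/j$.

On $\mathcal G$, the line of a record $j$ is the unique lowest line at $t_j$. Indeed, $L_j(t_j)=U_j+\gamma/2$. This is less than $U_i\le L_i(t_j)$ for $i<j$, and less than $2\le L_i(t_j)$ for $i>j$.

Hence on $\mathcal G$ the lower envelope of the lines has at least $R-1$ breakpoints in $(t_k,t_1)$. Since $R\le k$,
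$$\mathbb E[(R-1)\mathbf 1_{\mathcal G}]\ge H_k-2. \tag{4}$$

### The polyhedron

Let $c=t_k/2<1$. Choose $\lambda>1$ with $c(\lambda-1)/2>t_1$, and put $z_i=\lambda^{-2i}$ for $0\le i\le k$. Define $G\subset\mathbb R^2$ by
$$x_1\ge c\bigl((z_{i-1}+z_i)x_2-z_{i-1}z_i\bigr),\qquad 1\le i\le k.$$
The origin satisfies every inequality strictly. At the point $(cz^2,z)$, the slack in the $i$th inequality is $c(z-z_{i-1})(z-z_i)$. So on the open chord from $(cz_i^2,z_i)$ to $(cz_{i-1}^2,z_{i-1})$, the $i$th inequality is tight and all the others are strict.

At the endpoints of this chord, $\tau\le c<t_k$. Now take the point of the chord with $x_2=z:=\sqrt{z_{i-1}z_i}$. There $x_1=cz^2(\lambda+\lambda^{-1}-1)$, so
$$cz^2(\lambda-1)\le x_1\le cz\,z_{i-1}\le z .$$
Hence $\tau\ge c(\lambda-1)/2>t_1$ at this point. Each of the $k$ open chords therefore contains a point with $\tau<t_k$ and a point with $\tau>t_1$.

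Let $K$ be a regular $k$-gon centered at the origin, and set
$$Z=G\times K^{m-1}\subset\mathbb R^d .$$
The polyhedron $Z$ has $mk$ facets and contains the origin in its interior. Take the products of the chords with the vertices of $K^{m-1}$. If $K$ is small enough, we obtain $k^m$ closed segments with these properties:

- They lie in the relative interiors of distinct edges of $Z$.
- Each lies on exactly $d-1$ facets, whose normals are linearly independent.
- Each has $\tau<t_k$ at one end and $\tau>t_1$ at the other.

For each facet, place a *guard* site at the reflection of the origin in the facet's hyperplane. Then $Z=\{x:|x|\le|x-g|\text{ for all guards }g\}$. Place the at most $m$ remaining sites so far away that they play no role near the segments.

### Counting vertices

Fix an outcome in $\mathcal G$, one of the segments, and a breakpoint $t\in(t_k,t_1)$, where $L_i$ and $L_j$ meet. The quadratic $x_1-t|x|^2$ changes sign along the segment, so it has a simple zero $x^*$ there. Thus $\tau(x^*)=t$, and $\tau$ has nonzero derivative along the segment at $x^*$.

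Let $g_1,\dots,g_{d-1}$ be the guards of the facets containing the segment. Consider the $d$ equations
$$f_{g_l}(x)-f_{s_i}(x)=0\quad(1\le l<d),\qquad \frac{f_{s_j}(x)-f_{s_i}(x)}{\eta}=0 .$$
Near $x^*$, the left sides extend smoothly to $\eta=0$. By (3), they become
$$|x-g_l|-|x|\qquad\text{and}\qquad |x|\,(L_j-L_i)(\tau(x)),$$
which vanish at $x^*$. The first $d-1$ gradients at $x^*$ are $-g_l/|x^*|$. They are independent and orthogonal to the segment. The last gradient is $|x^*|(b_j-b_i)\nabla\tau(x^*)$, which is not orthogonal to the segment. The implicit function theorem therefore gives solutions $x(\eta)\to x^*$.

Every other guard $g$ has $|x^*-g|>|x^*|$. For every other cluster site $s_l$, the value of $(f_{s_l}-f_{s_i})/\eta$ at $x(\eta)$ tends to $|x^*|(L_l(t)-L_i(t))>0$. So for all small $\eta>0$,
$$N(x(\eta))=\{s_i,s_j,g_1,\dots,g_{d-1}\}.$$

Different choices of segment and breakpoint give different sets. By Fatou's lemma and (4),
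$$\liminf_{\eta\to0}\mathbb E|\Sigma|\ \ge\ k^m(H_k-2)=\Omega(n^{d/2}\log n).$$
Conditioning on a suitable multiset of weights gives the same bound in the permutation model. This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

Take $d=2$ and fix $\alpha\in(0,1]$. Call a triple in $\Sigma$ *$\alpha$-light* if its three sites all have $U\le\alpha$.

Let $R'$ count the records with $U_j\le\alpha$. All other records precede the first cluster site with $U_j\le\alpha$, so $\mathbb E(R-R')\le1/\alpha$. The intercept of the lowest line is nondecreasing in $t$. Hence on $\mathcal G$, at least $R'-1$ of the breakpoints involve only sites with $U\le\alpha$. The guards' variables are independent of the cluster's, so the argument above gives
$$\liminf_{\eta\to0}\mathbb E[\#\,\alpha\text{-light triples}]\ \ge\ \alpha k\,(H_k-2-1/\alpha).$$

Set $\alpha_1=\eta_0=1$. Given $\alpha_i$, choose $n_i$ large, and then $\eta_i<\eta_{i-1}$ small, so that the expected number of $\alpha_i$-light triples exceeds $n_i\ln n_i/\omega(n_i)+1$. Take the $n_i$ increasing, and put $\alpha_{i+1}=\min(\alpha_i/2,\,n_i^{-4})$. Define
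$$W(u)=1+\eta_iu\qquad\text{for }u\in(\alpha_{i+1},\alpha_i].$$
For uniform $U$, the variable $W(U)$ has a density on $[1,2]$.

In the $i$th configuration, replace each weight $1+\eta_iU$ by $W(U)$. With probability at least $1-n_i^{-3}$, no site has $U\le\alpha_{i+1}$. In that case the only change is to increase the weights of sites with $U>\alpha_i$, so every $\alpha_i$-light triple survives. There are fewer than $n_i^3$ triples, so the expected loss is at most $1$. ∎

## 5. The algorithm: proof of Theorem 3

**Building $Q$.** Insert the sites in a fresh random order, independent of the weights. Let $Q_r$ be the 4-polytope defined by $\infty$ and the first $r\ge4$ sites.

Conditioned on these $r$ sites and on the set of weights they carry, the assignment is uniform. By Lemma 7, $Q_r$ has $O(r\log r)$ facets in expectation. A facet of $Q_r$ is new at step $r$ only if the last site inserted is one of its four vertices. So step $r$ creates $O(\log r)$ facets in expectation, and all steps together create $O(n\log n)$.

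Suppose we know one facet visible from the new vertex. The visible facets are connected under adjacency, so a graph search finds them all. We replace them by the cone over their boundary. Adjacencies between new facets are found by walking around the edges of this boundary through the deleted facets. The time is linear in the number of facets deleted and created.

It remains to find one visible facet. By (2), the facets of $Q_r$ containing $\infty$ correspond exactly to the facets of the three-dimensional convex hull of the inserted points $y_p$. Visibility is the same in both polytopes, and each new $y_p$ lies outside the current hull.

We therefore run the Clarkson–Shor incremental algorithm [4] for this three-dimensional hull with the same insertion order, storing its conflict lists on those facets of $Q_r$. It supplies a visible facet at every insertion, in total expected time $O(n\log n)$.

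**Extracting the diagram.** This step follows the approach of [3] and takes time linear in the size of $Q$.

Consider the three-dimensional space of affine functions $A$ normalized by $\sum_pA(y_p)=1$. Those that are nonnegative on the whole paraboloid $\{(p,|p|^2):p\in\mathbb R^2\}$ form a solid ellipsoid $B$. Its boundary consists of the normalized functions $|x-\cdot|^2$ and one constant function. We identify $\partial B$ with the plane together with a point at infinity.

The polytopes
$$C_q=\{A:\ 0\le A(y_q)/a_q\le A(y_p)/a_p\ \text{ for all }p\}$$
are dual to the vertices $q$ of $Q$, so they can be read off from $Q$. The closed Voronoi region of $q$ is $C_q\cap\partial B$.

Voronoi vertices are the crossings of edges of the $C_q$ with $\partial B$. The plane of a polygon $C_p\cap C_q$ meets $\partial B$ in an ellipse. Since both are convex, the crossings have the same cyclic order on the polygon and on the ellipse. One walk around each polygon thus gives the Voronoi edges and their endpoints, without sorting.

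Finally, project radially from an interior point of $B\cap C_q$. This maps $\partial B\cap\operatorname{int}C_q$, which is the open region of $q$ punctured at $q$, homeomorphically onto $\partial C_q\setminus B$. It also fixes the Voronoi edges. So the two-dimensional faces, with their bounding edges, are found by a graph search on the pieces of the polygons of $\partial C_q$ that lie outside $B$. ∎

## 6. Linear smoothed complexity: proof of Theorem 4

We charge each face to its heaviest site, as is done for approximate diagrams in [6]. Let $\Sigma_p$ consist of the sets $T\in\Sigma$ with $|T|\ge2$ whose heaviest member is $p$. It suffices to prove $\mathbb E|\Sigma_p|=O(\delta^{1-d})$.

Translate $p$ to the origin and condition on $w_p$. The variables $X_q=\ln(w_p/w_q)$, $q\ne p$, are independent, and (1) becomes
$$\Pr[X_q\ge s+\delta]\ge\tfrac12\Pr[X_q\ge s]\qquad(s\in\mathbb R). \tag{5}$$
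For $r>0$ and a unit vector $\theta$, define
$$h_q(r,\theta)=\ln\max\{1,\ |\theta-q/r|\}.$$
This function has three properties.

**(a)** It is continuous and nonincreasing in $r$, and tends to infinity as $r\to0$. Monotonicity holds because $s\mapsto|\theta-sq|$ is convex and equals $1$ at $s=0$.

**(b)** It is 1-Lipschitz in $\theta$, because $u\mapsto\ln\max\{1,u\}$ is 1-Lipschitz.

**(c)** If $N(r\theta)=T\in\Sigma_p$, then $X_q\le h_q(r,\theta)$ for all $q\neq p$, with equality for $q\in T\setminus\{p\}$. Indeed, $f_p\le f_q$ at $r\theta$ means $X_q\le\ln|\theta-q/r|$. For $q\in T\setminus\{p\}$ this is an equality, and $X_q\ge0$.

Fix $\theta$. Say that $q$ is *close* at radius $r$ if $X_q\ge h_q(r,\theta)-\delta/2$, and *ahead* at radius $r$ if $X_q\ge h_q(r,\theta)+\delta/2$. By (a), both properties persist as $r$ grows. Let $S(\theta)$ be the set of sites that are close at some radius at which no site is ahead.

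**Claim.** $\Pr[\,|S(\theta)|>j\,]\le2^{-j}$ for every integer $j\ge0$.

*Proof.* We condition on an order statistic, as in the analysis of random shifts by Miller, Peng and Xu [12]. We may assume $j<n-1$.

Let $r_q\in(0,\infty]$ be the first radius at which $q$ is close. It is a nonincreasing function of $X_q$. Order the sites by $r_q$, breaking ties by a fixed rule. Condition on the set $J$ of the first $j$ sites and on all $X_q$ with $q\notin J$. This determines the radius $r^*$ of the $(j+1)$st site.

If $|S(\theta)|>j$, then $r^*<\infty$ and no site is ahead at $r^*$. So suppose $r^*<\infty$, and put $s_q=h_q(r^*,\theta)-\delta/2$.

The variables $X_q$, $q\in J$, remain independent. Each is conditioned only to lie in an upper half-line $I_q\subseteq[s_q,\infty)$. If $I_q\subseteq[s_q+\delta,\infty)$, then $q$ is certainly ahead at $r^*$. Otherwise $I_q\supseteq[s_q+\delta,\infty)$, and (5) shows that $q$ is ahead with conditional probability at least $1/2$. So the probability that no member of $J$ is ahead is at most $2^{-j}$. ∎

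Now let $T=N(r\theta_0)\in\Sigma_p$ and suppose $|\theta-\theta_0|\le\delta/3$. By (b) and (c), at radius $r$ in direction $\theta$ no site is ahead, while every member of $T\setminus\{p\}$ is close. Hence $T\setminus\{p\}\subseteq S(\theta)$ for an $\Omega(\delta^{d-1})$ fraction of all directions.

Since $|T\setminus\{p\}|\le d$, integrating against the uniform probability measure on directions gives
$$|\Sigma_p|\le O(\delta^{1-d})\int(|S(\theta)|+1)^d\,d\theta .$$
By the Claim, the integrand has expectation $O(1)$. This proves Theorem 4. ∎

**Gaussian noise.** If $w_q=b_qe^{\sigma\xi_q}$ with independent standard normal $\xi_q$ and $0<\sigma\le1$, the expected complexity is
$$O\bigl(n(\sqrt{\log n}/\sigma)^{d-1}\bigr).$$
To see this, put $t=C\sqrt{\ln n}$ and replace the normal tail below $-t$ by an exponential tail of the same mass and rate $t+1$. The logarithm of the new distribution function is $(t+1)$-Lipschitz, so (1) holds with $\delta=\sigma\ln2/(t+1)$. For large $C$, the two models can be coupled to agree with probability $1-O(n^{-d-1})$. Finally, $|\Sigma|=O(n^{d+1})$ almost surely.

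## 7. Bounded densities: proof of Theorem 5

Condition (1) fails for noise of bounded support. In the plane we can instead use the fact that $\ell_p(x)=\ln|x-p|$ is harmonic away from $p$. Write $D_{pq}=|\nabla\ell_p-\nabla\ell_q|$. Define the *flux* of an edge $e$ between sites $p$ and $q$ to be $\int_eD_{pq}$, taken with respect to arc length.

**Lemma 8.** In a nondegenerate planar diagram of $k$ sites, the total flux of the edges is at most $2\pi k$.

*Proof.* Clip the diagram to a large disk containing the sites. By the divergence theorem, the outward flux of $\nabla\ell_p$ from the clipped region of $p$ is $2\pi$.

On an edge between $p$ and $q$, the outward normal of the region of $p$ is $(\nabla\ell_p-\nabla\ell_q)/D_{pq}$. So the two contributions along this edge add up to $\int_eD_{pq}$. The contributions from the boundary of the disk are nonnegative. Sum over $p$ and let the disk grow. ∎

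Let $Y_p=\ln w_p$ have density $\phi_p\le\phi$ and distribution function $F_p$. Then $U_p=F_p(Y_p)$ is uniform on $[0,1]$. For $(x,t)\in(\mathbb R^2\setminus P)\times\mathbb R$, put
$$u_p=F_p(t-\ell_p(x)),\qquad\psi_p=\phi_p(t-\ell_p(x)),\qquad \Pi_{pq}=\sum_{r\ne p,q}u_r\prod_{l\ne p,q,r}(1-u_l).$$
Thus $\Pi_{pq}$ is the probability that exactly one site $r\ne p,q$ has $\ln f_r(x)<t$.

**Step 1: an estimate for edges.** We claim that for $0<s\le1$,
$$M(s):=\sum_{\{p,q\}}\iint\mathbf 1[\max(u_p,u_q)\le s]\;D_{pq}^2\,\psi_p\psi_q\,\Pi_{pq}\;dx\,dt\ \le\ 8\pi ns. \tag{6}$$

Fix $Y_p$, apply the coarea formula to $x\mapsto Y_p+\ell_p(x)-\ell_q(x)$, and then integrate over $Y_p$. For every measurable $\Psi\ge0$ this gives
$$\mathbb E\int_{\{f_p=f_q\}}\Psi(x,\ln f_p(x))\,D_{pq}=\iint\Psi(x,t)\,D_{pq}^2\,\psi_p\psi_q\;dx\,dt. \tag{7}$$

Form a sample by retaining each site with $U_p\le s$ independently with probability $1/2$. By Lemma 8, the diagram of the sample has expected total flux at most $\pi ns$.

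Fix $Y_p$, $Y_q$, and a point $x$ on the bisector of $p$ and $q$, and let $t=\ln f_p(x)$. Then $U_p=u_p$ and $U_q=u_q$. If both are at most $s$, both sites are retained with probability $1/4$. Independently, with probability at least $\Pi_{pq}/2$, no other retained site $r$ has $\ln f_r(x)\le t$. When both events occur, $x$ lies on an edge of the sample's diagram.

By (7), the expected total flux of the sample is therefore at least $M(s)/8$. This proves (6).

**Step 2: vertices.** Put $\varepsilon=n^{-4}$. Let $V_\varepsilon$ count the vertices whose three sites all have $U\ge\varepsilon$. Three sites define at most two vertices, and some site has $U<\varepsilon$ with probability at most $n^{-3}$. So the other vertices contribute $O(1)$ in expectation.

The map $(x,t)\mapsto(t-\ell_p(x),\,t-\ell_q(x),\,t-\ell_r(x))$ has absolute Jacobian
$$J_{pqr}=|\det(\nabla\ell_q-\nabla\ell_p,\ \nabla\ell_r-\nabla\ell_p)|.$$
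By the area formula,
$$\mathbb EV_\varepsilon=\sum_{\{p,q,r\}}\iint\mathbf 1[u_p,u_q,u_r\ge\varepsilon]\;J_{pqr}\,\psi_p\psi_q\psi_r\prod_{l\ne p,q,r}(1-u_l)\;dx\,dt .$$

At each $(x,t)$, label the triple so that $u_p$ is smallest. Then
$$J_{pqr}\le D_{pq}D_{pr}\le\frac12\left(D_{pq}^2\frac{u_r}{u_q}+D_{pr}^2\frac{u_q}{u_r}\right).$$
Both terms in the parentheses have the form $D_{ab}^2\,u_c/\max(u_a,u_b)$, where $\{a,b,c\}$ is the triple. In each such term, bound $\psi_c$ by $\phi$. Summing over all pairs and all third sites gives
$$\mathbb EV_\varepsilon\le\frac\phi2\sum_{\{p,q\}}\iint\frac{\mathbf 1[\max(u_p,u_q)\ge\varepsilon]}{\max(u_p,u_q)}\;D_{pq}^2\,\psi_p\psi_q\,\Pi_{pq}\;dx\,dt .$$

Split the domain into the ranges $s/2<\max(u_p,u_q)\le s$ for $s=1,\frac12,\frac14,\dots$. By (6), each range contributes at most $\phi M(s)/s\le8\pi\phi n$. Hence
$$\mathbb EV_\varepsilon\le8\pi\phi\, n\,(1+4\log_2n).$$

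**Step 3: the remaining faces.** Almost surely the weights are distinct, so all bisectors are circles.

Suppose a pair in $\Sigma$ lies in no triple of $\Sigma$. Then its entire bisector is an edge, and the region of the heavier site lies inside this circle. A site is the heavier member of at most one such pair. Otherwise two such circles would each lie inside the other and so coincide, contradicting nondegeneracy.

If the diagram has $V$ vertices, it follows that $|\Sigma|\le2n+4V$. Lemma 6 completes the proof. ∎

## 8. Remaining questions

The lower bound in Theorem 1 uses very close weights and sites of very large spread. We have not tried to minimize the precision it needs. We also do not know the optimal dependence on $\delta$ in Theorem 4, or whether the logarithm in Theorem 5 is necessary.
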